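# Sharp endpoint estimates for pseudodifferential operators adapted to several distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an algebra of pseudodifferential operators of mixed type, adapted to any finite family of Lipschitz distributions of tangent subspaces. The ranks may vary, and no relation among the distributions is assumed. We find the exact behaviour near $L^1$ and the exact growth of the $L^p$ norms for operators of order zero. Both are given by one integer attached to the family.

## 0. Introduction

Given a smooth distribution $\mathcal D$ of constant rank on $\mathbb R^N$, Stein and Yung [SY] introduced symbol classes $S^{m,n}(\mathcal D)$ containing both the isotropic and the non-isotropic symbols. They showed that the associated operators form an algebra, and that those of order $(0,0)$ are bounded on $L^p$ for $1<p<\infty$, but need not be of weak type $(1,1)$. In this paper we find the sharp form of this theorem, and prove it for any number of distributions at once.

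The one-parameter theory goes back to Boutet de Monvel [BdM], Nagel–Stein [NS] and Beals [B]; see [CDM] for recent weak-type $(1,1)$ results in Weyl–Hörmander classes. For several parameters, $L^p$ bounds are known for smooth vector fields of finite type (Street [St]), and for multi-norm kernels on nilpotent groups (Nagel–Ricci–Stein–Wainger [NRSW]). In [NRSW] a notion of rank also determines the distribution functions of the kernels. Euclidean multi-norm Hardy spaces are studied in [HNR], and multipliers singular on three subspaces in [FLLWW]. On product spaces, weak $L\log L$ estimates are due to R. Fefferman [F] and, in global form, to Cowling–Lee–Li–Pipher [CLLP].

Our results are as follows. To any $r$ Lipschitz distributions we attach an algebra, and an integer $\nu\le\min(r+1,N)$ which we call the breadth. Every operator $T$ of order zero satisfies
$$|\{|Tf|>\lambda\}|\lesssim\int\frac{|f|}{\lambda}\log^{\nu-1}\Big(e+\frac{|f|}{\lambda}\Big),\qquad \|T\|_{L^p\to L^p}\lesssim\Big(\frac{p^2}{p-1}\Big)^{\nu},$$
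and **both estimates are optimal for every family**. For the class $S^{0,0}(\mathcal D)$ we have $\nu=2$, and the estimates are optimal within that class. The special $x$-derivatives of [SY] are not needed. We also find all orders for which the operators map $L^p$ to $L^q$, $1<p\le q<\infty$. To our knowledge, the endpoint estimate is new already for $S^{0,0}(\mathcal D)$, and for general families so is the $L^p$ boundedness.

The breadth is often much smaller than $r+1$. For instance, it equals $2$ for any number of distributions of codimension one.

In the proof, at frequency $4^j$ we freeze the distributions on cubes of side $2^{-j}$, and discard all but $\nu-1$ of them on each frequency cell. We dominate the resulting square function by an iteration of intrinsic square functions in the sense of Wilson [W]. To return to the operator we use an exceptional set as in [F], treating tails as in [MPTT].

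## 1. Geometric preliminaries

### 1.1. Assumptions and notation

Let $A_1,\dots,A_r$ be bounded Lipschitz functions on $\mathbb R^N$ whose values are real matrices with $N$ columns, and let $A_0$ be the identity matrix. The rows of $A_i(x)$ span a subspace $\mathcal D_i(x)$. Put $\langle\xi\rangle=1+|\xi|$ and
$$\rho_i(x,\xi)=|A_i(x)\xi|+\langle\xi\rangle^{1/2},\qquad |\eta|_{x,\xi}^2=\sum_{i=0}^r\frac{|A_i(x)\eta|^2}{\rho_i(x,\xi)^2}.$$
Let $V(x,\xi)$ be the volume of $\{\eta:|\eta|_{x,\xi}\le1\}$.

We write $\mathbb B$ for the Euclidean unit ball. In each dimension, $\phi$ is a smooth radial function with $0\le\phi\le1$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. We set $\psi(\zeta)=\phi(\zeta/8)-\phi(16\zeta)$, which equals $1$ for $1/8\le|\zeta|\le8$. The operator with Fourier multiplier $m$ is $m(D)$.

### 1.2. The breadth

Call a set $I$, with $0\in I\subset\{0,\dots,r\}$, **independent** if for every $\varepsilon>0$ there are a point $x$ and covectors $\xi_i$, $i\in I$, such that
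$$A_i(x)\xi_i\ne0,\qquad |A_i(x)\xi_l|\le\varepsilon|A_i(x)\xi_i|\quad(i,l\in I,\ l\ne i).\tag{1}$$
The **breadth** $\nu$ is the largest cardinality of an independent set. For small $\varepsilon$ the $\xi_i$ are linearly independent: given a linear relation, apply the $A_i(x)$ corresponding to the largest coefficient. Thus $1\le\nu\le\min(r+1,N)$.

**Lemma 1.** *For every $x$ and $|\xi|\ge1$ there is $J\subset\{1,\dots,r\}$, with $|J|\le\nu-1$, such that*
$$|\eta|_{x,\xi}\le C\max_{i\in J\cup\{0\}}\frac{|A_i(x)\eta|}{\rho_i(x,\xi)}\quad\text{for all }\eta.$$
*Here $C$ is independent of $x$ and $\xi$.*

*Proof.* Fix $\varepsilon\in(0,1)$ such that (1) is impossible whenever $0\in I$ and $|I|>\nu$. Put $N_i(\eta)=|A_i(x)\eta|/\rho_i(x,\xi)$. Then $N_i(\xi)\le1$ and $N_0(\xi)\ge1/3$.

We claim that every such $I$ contains an $i\neq0$ with $N_i\le3\varepsilon^{-2}\max_{l\in I\setminus\{i\}}N_l$. Otherwise, for each $i\in I\setminus\{0\}$ there is $\xi_i$ with $N_i(\xi_i)=1$ and $N_l(\xi_i)<\varepsilon^2/3$ for $l\in I\setminus\{i\}$. Together with $\xi_0=\varepsilon\xi$, these satisfy (1), a contradiction. Now start from $\{0,\dots,r\}$ and delete indices one at a time. ∎

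### 1.3. Non-isotropic balls

For real $k$, let
$$B_{i,k}(x)=\big(4^{-k}A_i(x)^tA_i(x)+16^{-k}\,\mathrm{Id}\big)^{1/2},\qquad E_{i,k}(x)=x+B_{i,k}(x)\mathbb B.$$
For a positive definite matrix $B$, the support function of $B\mathbb B$ is $|B\eta|$. So inequalities between such norms give inclusions between ellipsoids. We have
$$2^n|B_{i,k}(x)\eta|\le|B_{i,k-n}(x)\eta|\le4^n|B_{i,k}(x)\eta|\qquad(n\ge0).\tag{2}$$
If $y\in E_{i,k}(x)$, then $\|A_i(x)-A_i(y)\|\lesssim2^{-k}$, and so $|B_{i,k}(y)\eta|\simeq|B_{i,k}(x)\eta|$.

These two facts give the engulfing and doubling properties. Hence for each $i$, the $E_{i,k}(x)$ serve as the balls of radius $2^{-k}$ in a space of homogeneous type. The associated maximal operator $\mathcal M_i$ is bounded on $L^2$, and the Calderón–Zygmund decomposition is available [S, Chapter I].

### 1.4. Examples

(a) Suppose that at some point the spaces $W_s=\mathcal D_1+\dots+\mathcal D_s$, $0\le s\le n$, are distinct and $W_n\neq\mathbb R^N$. Then $\nu\ge n+1$. Indeed, for $1\le s\le n$ choose $\eta_s$ annihilating $W_{s-1}$ but not $W_s$, and choose $\eta_0\ne0$ annihilating $W_n$. Then $\xi_s=R^s\eta_s$ and $\xi_0=R^{n+1}\eta_0$ satisfy (1) for large $R$. In particular, $\nu=2$ for one proper non-zero distribution, and $\nu=r+1$ for a strictly increasing flag of them.

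(b) Suppose $N\ge2$, $r\ge1$, and every $A_i(x)$, $i\ge1$, is the orthogonal projection onto a hyperplane. Then $\nu=2$.

To see this, suppose (1) holds for $I=\{0,1,2\}$, and let $\delta=\|A_1(x)-A_2(x)\|$. This is the sine of the angle between the normals, so $\delta|\xi|\le|A_1\xi|+|A_2\xi|$. With $s=|A_1\xi_1|+|A_2\xi_2|>0$, we get
$$s\le|A_2\xi_1|+|A_1\xi_2|+\delta(|\xi_1|+|\xi_2|)\le\varepsilon s+2\varepsilon\delta|\xi_0|\le(\varepsilon+2\varepsilon^2)s.$$
This is impossible for $\varepsilon<1/2$. The same applies to any other pair of indices.

## 2. The algebra

### 2.1. The symbol classes

A **weight** is a function $\mu=\rho_0^{m_0}\cdots\rho_r^{m_r}V^s$, with real exponents. We say that a smooth function $a(x,\xi)$ belongs to $S(\mu)$ if, for all $\alpha$, $n$ and directions $\eta_1,\dots,\eta_n$,
$$|\partial_x^\alpha(\eta_1\cdot\partial_\xi)\cdots(\eta_n\cdot\partial_\xi)a(x,\xi)|\le C_{\alpha,n}\,\mu(x,\xi)\langle\xi\rangle^{|\alpha|/2}\prod_{l=1}^n|\eta_l|_{x,\xi}.\tag{3}$$
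For Schwartz $f$, put $T_af(x)=\int a(x,\xi)\widehat f(\xi)e^{2\pi ix\cdot\xi}d\xi$. Neither $S(\mu)$ nor $\nu$ changes if the seminorms $|A_i(x)\xi|$ are replaced by uniformly equivalent ones.

In the setting of [SY], $M_x$ is a matrix with bounded inverse and bounded derivatives of all orders $\ge0$, whose first $d$ rows span $\mathcal D$, $0<d<N$. Write $\zeta=(\zeta',\zeta'')\in\mathbb R^d\times\mathbb R^{N-d}$. The class $S^{m,n}(\mathcal D)$ consists of the symbols $a_0(x,M_x\xi)$ with
$$|\partial_x^\gamma\partial_{\zeta'}^\alpha\partial_{\zeta''}^\beta a_0(x,\zeta)|\lesssim\langle\zeta\rangle^{m-|\beta|}\big(|\zeta'|+\langle\zeta\rangle^{1/2}\big)^{n-|\alpha|}.\tag{4}$$
Take $A_1(x)\xi=(M_x\xi)'$. An $x$-derivative falling on $M_x$ costs at most $\langle\xi\rangle/\rho_1\le\langle\xi\rangle^{1/2}$. So the chain rule gives $S^{m,n}(\mathcal D)\subset S(\rho_0^m\rho_1^n)$, whatever $A_2,\dots,A_r$ are.

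### 2.2. Main theorems

**Theorem 2.** *If $a_l\in S(\mu_l)$ for $l=1,2$, then $T_{a_1}T_{a_2}$ has a symbol in $S(\mu_1\mu_2)$, and $T_{a_1}^*$ has a symbol in $S(\mu_1)$.*

**Theorem 3.** *Let $a\in S(1)$. For all Schwartz $f$, all $\lambda>0$ and $1<p<\infty$,*
$$|\{|T_af|>\lambda\}|\le C\int\frac{|f|}{\lambda}\log^{\nu-1}\Big(e+\frac{|f|}{\lambda}\Big)dx,\qquad \|T_af\|_p\le C\Big(\frac{p^2}{p-1}\Big)^\nu\|f\|_p.$$
*The constant depends only on the family $(A_i)$ and on finitely many $C_{\alpha,n}$.*

**Theorem 4.** *For every family $(A_i)$ there is $a\in S(1)$ with the following properties.*

*(i) $\|T_a\|_{L^p\to L^p}\ge c\,(p^2/(p-1))^\nu$ for all $1<p<\infty$.*

*(ii) Suppose $\Psi$ is convex and increasing, $\Psi(0)=0$, and $|\{|T_af|>\lambda\}|\le\int\Psi(|f|/\lambda)$ for all Schwartz $f$ and all $\lambda>0$. Then $\Psi(t)\gtrsim t\log^{\nu-1}t$ for large $t$.*

*In the setting of [SY], one can take $a\in S^{0,0}(\mathcal D)$.*

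Theorems 3 and 4 are proved in Sections 3 and 4. Theorem 2 is an application of Hörmander's calculus.

*Proof of Theorem 2.* Our class is $S(\mu,g)$ for the metric $g_{x,\xi}(y,\eta)=\langle\xi\rangle|y|^2+|\eta|^2_{x,\xi}$, which is even in $\eta$. By [H, Theorems 18.5.4 and 18.5.10], it suffices that $g$ and the weights be slowly varying and temperate, and that $g\lesssim g^\sigma$, where $g^\sigma$ is the symplectic dual metric.

Since $|\eta|_{x,\xi}\lesssim\langle\xi\rangle^{-1/2}|\eta|$, we have
$$g\lesssim\langle\xi\rangle|y|^2+\langle\xi\rangle^{-1}|\eta|^2\lesssim g^\sigma.$$
For $X=(x,\xi)$ and $Y=(y,\zeta)$, the Lipschitz condition gives
$$|A_i(x)\xi-A_i(y)\zeta|\le|A_i(x)(\xi-\zeta)|+C|x-y||\zeta|,$$
$$\frac{|(A_i(x)-A_i(y))\eta|}{\rho_i(X)}\lesssim\langle\xi\rangle^{1/2}|x-y|\frac{|\eta|}{\langle\xi\rangle}.$$
If $g_X(X-Y)$ is small, then $\langle\zeta\rangle\simeq\langle\xi\rangle$. The first inequality then gives $\rho_i(Y)\simeq\rho_i(X)$, and the second gives $g_Y\simeq g_X$.

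In general, let $w=1+\langle\xi\rangle^{1/2}|x-y|+\langle\xi\rangle^{-1/2}|\xi-\zeta|$, so that $w^2\lesssim1+g^\sigma_X(X-Y)$. Then $w^{-2}\langle\xi\rangle\lesssim\langle\zeta\rangle\lesssim w\langle\xi\rangle$. The same two inequalities bound $(\rho_i(Y)/\rho_i(X))^{\pm1}$ and $(g_Y/g_X)^{\pm1}$ by $Cw^C$. The corresponding statements for $V$ follow from those for $g$. ∎

## 3. The endpoint theory

Put $\Phi_{-1}(t)=\min(t^2,1)$. For integers $s\ge0$, put $\Phi_s(t)=t^2$ when $t\le1$, and $\Phi_s(t)=t(1+\log t)^s$ when $t\ge1$. These functions are non-decreasing and doubling, and
$$\Phi_s(u/t)\le\Phi_s(u)/t\qquad(t\ge1,\ s\ge0).\tag{5}$$

A Schwartz function $K$ with integral zero can be written as
$$K=\sum_{n\ge0}K^n,\qquad\operatorname{supp}K^n\subset2^n\overline{\mathbb B},\qquad\int K^n=0,\qquad\|K^n\|_{C^1}\le C_P2^{-nP}\tag{6}$$
for every $P$, with $C_P$ controlled by a Schwartz seminorm of $K$. To see this, take successive differences of $\phi(2^{1-n}v)K(v)-c_n\phi(2v)$, where $c_n$ makes the integral zero. The $c_n$ decrease rapidly.

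### 3.1. One-parameter square functions

Let
$$[F]_{i,k}(x)=\sup_K\Big|\int K(v)F(x+B_{i,k}(x)v)\,dv\Big|,$$
where $K$ vanishes outside $\mathbb B$, has integral zero, and has Lipschitz constant at most $1$. For a function $F(x,\omega)$ with values in $H=L^2(d\omega)$, let
$$\mathcal G_iF(x)=\Big(\sum_{k\in\mathbb Z}\int[F(\cdot,\omega)]_{i,k}(x)^2\,d\omega\Big)^{1/2}.$$

There is a Schwartz seminorm $\|\cdot\|_*$ such that, whenever $\int K=0$,
$$\Big|\int K(v)F(x+B_{i,k}(x)v)\,dv\Big|\le\|K\|_*\sum_{n\ge0}2^{-n}[F]_{i,k-n}(x).\tag{7}$$
This follows from (6) and (2), on substituting $B_{i,k}(x)v=B_{i,k-n}(x)v'$ in the $n$-th term.

**Lemma 5.** *For $s\ge-1$, we have $\int\Phi_s(\mathcal G_iF)\lesssim\int\Phi_{s+1}(|F|_H)$.*

*Proof.* We drop the index $i$. For the $L^2$ bound it suffices to treat scalar $F$. Linearize the suprema, using a countable dense set of $K$'s. We obtain operators $Q_k$ whose kernels $q_k(x,\cdot)$ vanish outside $E_k(x)$, are $O(|E_k(x)|^{-1})$, and have integral zero. By Section 1.3,
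$$|q_k(x,y)-q_k(x,y_0)|\lesssim2^{k-l}\,\frac{\mathbf 1_{E_{k-C}(y_0)}(x)}{|E_k(y_0)|}\qquad(y\in E_l(y_0),\ l\ge k).\tag{8}$$
By the cancellation of $q_l$, the right side also bounds the kernel of $Q_kQ_l^*$ at $(x,y_0)$. Schur's test gives $\|Q_kQ_l^*\|\lesssim2^{-|k-l|}$. Hence $\sum_k\|Q_kF\|_2^2\lesssim\|F\|_2^2$.

Next let $b$ be $H$-valued, supported in $E_l(y_0)$, with integral zero. Outside $E_{l-C}(y_0)$, only the terms $k\le l$ contribute to $\mathcal Gb$. By (8) and Minkowski's inequality, the integral of $\mathcal Gb$ over that region is $O(\|b\|_{L^1(H)})$. The Calderón–Zygmund decomposition now shows that $\mathcal G$ is of weak type $(1,1)$.

Splitting $F$ at height $1$ and using these two bounds proves the case $s=-1$. By homogeneity, $|\{\mathcal GF>\tau\}|\lesssim\int\Phi_0(|F|_H/\tau)$. For $s\ge0$ we conclude from
$$\int\Phi_s(\mathcal GF)\lesssim\int\Phi_{-1}(\mathcal GF)+\int_1^\infty(1+\log\tau)^s|\{\mathcal GF>\tau\}|\,d\tau$$
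and $\int_1^\infty(1+\log\tau)^s\Phi_0(u/\tau)\,d\tau\lesssim\Phi_{s+1}(u)$. ∎

### 3.2. A square function with frozen coefficients

For $J\subset\{1,\dots,r\}$, let $\mathcal I_J$ be the set of all $\kappa=(j,z,(k_i)_{i\in J})$, with integers $k_i\ge j\ge1$ and $z\in2^{-j}\mathbb Z^N$. Define
$$\Delta_\kappa(\xi)=\psi(4^{-j}\xi)\prod_{i\in J}\psi(B_{i,k_i}(z)\xi),\qquad L_\kappa=\Big(16^{-j}\mathrm{Id}+\sum_{i\in J}B_{i,k_i}(z)^2\Big)^{1/2},$$
and $w_\kappa(x)=1+4^j|x-z|^2$. Then $4^{-j}|\eta|\le|L_\kappa\eta|\lesssim2^{-j}|\eta|$, and $|L_\kappa\xi|\lesssim1$ on the support of $\Delta_\kappa$.

Suppose $i\notin J$, and $\kappa'\in\mathcal I_{J\cup\{i\}}$ is obtained from $\kappa$ by adjoining $k_i=k$. Writing $w=w_\kappa(x)$, we have
$$\big||B_{i,k}(x)\eta|-|B_{i,k}(z)\eta|\big|\lesssim w\,2^{-k-j}|\eta|\le w|L_\kappa\eta|.\tag{9}$$
Consequently
$$w^{-1}|L_{\kappa'}\eta|\lesssim|L_\kappa\eta|+|B_{i,k}(x)\eta|\lesssim w|L_{\kappa'}\eta|.\tag{10}$$

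For Schwartz $f$ and a positive integer $M$, put
$$F_J(x;\kappa,u)=\big(w_\kappa(x)\langle u\rangle\big)^{-M}(\Delta_\kappa(D)f)(x+L_\kappa u),$$
$$G_J(x)^2=\sum_{\kappa\in\mathcal I_J}\int_{\mathbb R^N}|F_J(x;\kappa,u)|^2du.$$

**Lemma 6.** *If $M=M(J)$ is large enough, then $\int\Phi_s(G_J)\lesssim\int\Phi_{s+|J|+1}(|f|)$ for all $s\ge-1$.*

*Proof.* By Lemma 5 and induction, it suffices to prove the pointwise bounds
$$G_\emptyset\lesssim\mathcal G_0f,\qquad G_{J\cup\{i\}}\lesssim\mathcal G_iF_J\quad(i\notin J).\tag{11}$$

For the first, note that $B_{0,2j}$ is a scalar comparable to $4^{-j}$. Apply (7) to the translates $\check\psi(u-\cdot)$, whose seminorms grow polynomially in $u$, and use $\sum_zw_\kappa(x)^{-2M}\lesssim1$.

For the second, let $M=M(J)$. Fix $x$, $u'\in\mathbb R^N$ and $\kappa'$ as above. Write $w=w_\kappa(x)$ and $B=B_{i,k}(x)$. On the support of $\Delta_{\kappa'}$ we have
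$$w^{-2}\lesssim|B\xi|\lesssim w.\tag{12}$$
The upper bound follows from (9), and so does the lower bound if $w2^{j-k}$ is small. If $w2^{j-k}$ is not small, use $|B\xi|\ge4^{-k}|\xi|\gtrsim4^{j-k}$.

Let $\Gamma\xi=(L_\kappa\xi,B\xi)\in\mathbb R^{2N}$. Let $\Gamma^+$ be the left inverse of $\Gamma$ that vanishes on the orthogonal complement of its range. Define
$$b(\xi)=e^{2\pi iL_{\kappa'}u'\cdot\xi}\,\psi(B_{i,k}(z)\xi),$$
$$\Theta(\zeta,\zeta')=b(\Gamma^+(\zeta,\zeta'))\,\phi(\zeta/C)\,\big[\phi(\zeta'/(Cw))-\phi(Cw^2\zeta')\big].$$
By (12), if $C$ is large then $\Theta(\Gamma\xi)\Delta_\kappa(\xi)=b(\xi)\Delta_\kappa(\xi)$. By (10), both $L_{\kappa'}\Gamma^+$ and $B_{i,k}(z)\Gamma^+$ have norm $O(w)$. So each Schwartz seminorm of $\Theta$ is bounded by a constant times a power of $w\langle u'\rangle$.

Fourier inversion gives
$$(\Delta_{\kappa'}(D)f)(x+L_{\kappa'}u')=\iint\widehat\Theta(u,v)\,(\Delta_\kappa(D)f)(x+Bv+L_\kappa u)\,dv\,du.$$
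The right side equals $\iint K_u(v)F_J(x+Bv;\kappa,u)\,dv\,du$, where
$$K_u(v)=\langle u\rangle^Mw_\kappa(x+Bv)^M\,\widehat\Theta(u,v).$$
Since $\Theta$ vanishes near $\zeta'=0$, all moments of $\widehat\Theta(u,\cdot)$ vanish. Since $w_\kappa$ is a polynomial, it follows that $\int K_u=0$. Since $\|B\|\lesssim2^{-j}$, we also have $\|K_u\|_*\lesssim(w\langle u'\rangle)^{C_0}\langle u\rangle^{-N}$, with $C_0$ depending only on $M$ and $N$.

Now (7) and the Cauchy–Schwarz inequality give, with $M'=M(J\cup\{i\})$,
$$|F_{J\cup\{i\}}(x;\kappa',u')|^2\lesssim(w\langle u'\rangle)^{2C_0-2M'}\sum_{n\ge0}2^{-n}\int[F_J(\cdot;\kappa,u)]_{i,k-n}(x)^2\,du.$$
Take $M'\ge C_0+N$, integrate in $u'$, and sum in $\kappa$ and $k$. This proves (11). ∎

### 3.3. A maximal function

For $R\ge2$, let $\mathfrak M_{J,R}g(x)$ be the supremum of the averages of $|g|$ over $x+RL_\kappa\mathbb B$, taken over all $\kappa\in\mathcal I_J$ with $w_\kappa(x)\le R$.

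**Lemma 7.** *$\|\mathfrak M_{J,R}\|_{L^2\to L^2}\lesssim R^C$, with $C$ independent of $R$.*

*Proof.* For symmetric convex bodies $E,E'$ and $g\ge0$,
$$\operatorname*{avg}_{x+E+E'}g\lesssim\operatorname*{avg}_{y\in x+2E'}\ \operatorname*{avg}_{y+2E}g.\tag{13}$$
Indeed, $\mathbf 1_{2E}*\mathbf 1_{2E'}\ge|E\cap E'|$ on $E+E'$, while
$$|E||E'|=\int\mathbf 1_E*\mathbf 1_{E'}\le2^N|E\cap E'||E+E'|.$$

For $J=\emptyset$ the lemma is the Hardy–Littlewood theorem. For the inductive step, suppose $w_\kappa(x)\le R$, and take $E=CR^2L_\kappa\mathbb B$ and $E'=CR^2B_{i,k}(x)\mathbb B$. By (10),
$$RL_{\kappa'}\mathbb B\subset E+E'\subset C'R^3L_{\kappa'}\mathbb B.$$
Also $w_\kappa\lesssim R^4$ on $x+2E'$. So (13) and (2) give
$$\mathfrak M_{J\cup\{i\},R}\,g\lesssim R^C\mathcal M_i(\mathfrak M_{J,CR^4}\,g).\qquad∎$$

### 3.4. Model operators

Fix $J$, and let $M=M(J)$. A **model operator** is a finite sum
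$$Sf=\sum_{\kappa\in\mathcal I_J}\psi(4^{-j}D)\big[\theta_{j,z}\cdot m_\kappa(D)f\big]$$
in which:

- $|\theta_{j,z}|\le1$, and $\theta_{j,z}$ is supported in $z+2^{-j}[-1,1]^N$;
- every factor of $\Delta_\kappa$ equals $1$ on the support of $m_\kappa$;
- the derivatives of $m_\kappa\circ L_\kappa^{-1}$ of order at most $M+N$ are bounded by $1$.

**Proposition 8.** *Uniformly over all model operators, $|\{|Sf|>\lambda\}|\lesssim\int\Phi_{|J|}(|f|/\lambda)$.*

*Proof.* We may take $\lambda=1$. Write $\mathcal E=\int\Phi_{|J|}(|f|)$, $G=G_J$ and $\Omega_t=\{G>t\}$. Lemma 6 with $s=-1$, together with (5), gives
$$|\Omega_t|+t^{-2}\int_{G\le t}G^2\lesssim\mathcal E/t\qquad(t\ge1).\tag{14}$$

Let $h_\kappa=m_\kappa(D)f$. Then
$$h_\kappa(y)=\int c_\kappa(u)\,(\Delta_\kappa(D)f)(y+L_\kappa u)\,du,\qquad |c_\kappa(u)|\lesssim\langle u\rangle^{-M-N}.$$
Hence, for every $x\in y+L_\kappa\mathbb B$,
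$$w_\kappa(y)^{-2M}|h_\kappa(y)|^2\lesssim\int|F_J(x;\kappa,u)|^2du.$$
Let $Z_\kappa(t)$ be the set of $y$ for which $\Omega_t$ occupies more than half of $y+L_\kappa\mathbb B$. For $y\notin Z_\kappa(t)$, average the last inequality over $x\in(y+L_\kappa\mathbb B)\setminus\Omega_t$. Integrating in $y$, we obtain for all $t>0$
$$\sum_\kappa\int_{Z_\kappa(t)^c}w_\kappa^{-2M}|h_\kappa|^2\lesssim\int_{G\le t}G^2.\tag{15}$$

Apply (6) to $\check\psi$. This gives $\psi=\sum_n\psi^n$, where the inverse Fourier transform of $\psi^n$ is supported in $2^n\overline{\mathbb B}$, and $|\psi^n(\zeta)|\lesssim_P2^{-nP}\min(|\zeta|,|\zeta|^{-1})$. For $\mathbf n=(n_i)_{i\in J\cup\{0\}}$, put $R=2^{\max n_i}$, and for a family $g=(g_\kappa)$ define
$$S^{\mathbf n}g=\sum_\kappa\psi^{n_0}(4^{-j}D)\Big[\theta_{j,z}\prod_{i\in J}\psi^{n_i}(B_{i,k_i}(z)D)\,g_\kappa\Big].$$
By the support condition on $m_\kappa$, we have $Sf=\sum_{\mathbf n}S^{\mathbf n}h$ in $L^2$.

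By (2), the sums $\sum_k|\psi^n(B_{i,k}(z)\xi)|^2$ are $O(2^{-nP})$ for every $P$, uniformly in $z$ and $\xi$. The same holds for $\sum_j|\psi^n(4^{-j}\xi)|^2$. To estimate $S^{\mathbf n}g$ in $L^2$, use Plancherel's theorem and Cauchy–Schwarz in $j$, then bounded overlap in $z$, and then Plancherel and Cauchy–Schwarz in $(k_i)$. Only the values of $g_\kappa$ on the set $\{w_\kappa\lesssim R^2\}$ matter. So for every $P$,
$$\|S^{\mathbf n}g\|_2^2\lesssim_PR^{-P}\sum_\kappa\int w_\kappa^{-2M}|g_\kappa|^2.\tag{16}$$

Suppose now that each $g_\kappa$ vanishes outside $Z_\kappa(t)$, and that $S^{\mathbf n}g(x)\ne0$. Then for some $\kappa$ we have $w_\kappa(x)\lesssim R^2$ and $x\in Z_\kappa(t)+CRL_\kappa\mathbb B$. Hence $\mathfrak M_{J,CR^2}\mathbf 1_{\Omega_t}(x)\gtrsim R^{-2N}$. By Lemma 7, such $x$ form a set of measure $O(R^{C_1}|\Omega_t|)$, for a fixed $C_1$.

For each $\mathbf n$ take $t=R^{C_1+1}$, and in $S^{\mathbf n}h$ split $h_\kappa$ into its parts on and off $Z_\kappa(t)$. By (14), the contributions of the first parts all vanish outside a set of measure $\lesssim\sum_{\mathbf n}R^{-1}\mathcal E\lesssim\mathcal E$. By (14)–(16), the total contribution of the second parts has $L^2$ norm
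$$\lesssim\sum_{\mathbf n}\big(R^{C_1+1-P}\mathcal E\big)^{1/2}\lesssim\mathcal E^{1/2},$$
if $P$ is large. Chebyshev's inequality finishes the proof. ∎

### 3.5. Proof of Theorem 3

For $j\ge1$, let $a_j=a\cdot(\phi(4^{-j}\xi)-\phi(4^{1-j}\xi))$. The symbol of $\psi(4^{-j}D)T_{a_j}$ is
$$\int\check\psi(v)\,e^{-2\pi i4^{-j}v\cdot\xi}\,a_j(x-4^{-j}v,\xi)\,dv.$$
Expand $a_j$ by Taylor's formula in $v$. An $x$-derivative costs only $2^j$, and $\psi(4^{-j}\xi)=1$ near the support of $a_j$. So this symbol differs from $a_j$ by $O(2^{-jP})$ for every $P$, and likewise for its derivatives. Thus
$$T_a=\sum_{j\ge1}\psi(4^{-j}D)T_{a_j}+T_e,\qquad e\in S^{-\infty}.$$
The operator $T_e$ maps $L^p$ to $L^q$ whenever $1\le p\le q\le\infty$. In particular, $|\{|T_ef|>1\}|\lesssim\int\Phi_0(|f|)$.

*Freezing the coefficients.* Choose a real $\theta\in C_c^\infty((-1,1)^N)$ with $\sum_{l\in\mathbb Z^N}\theta(x-l)^2=1$. Expanding $\theta(2^j(x-z))a_j(x,\xi)$ in a Fourier series in $x$, we get
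$$a_j(x,\xi)=\sum_{l\in\mathbb Z^N}\langle l\rangle^{-2N-2}\sum_{z\in2^{-j}\mathbb Z^N}\theta(2^j(x-z))\,e^{\pi i2^jl\cdot(x-z)}\,m_{j,z,l}(\xi).$$
By the proof of Theorem 2, $|\eta|_{x,\xi}\simeq|\eta|_{z,\xi}$ when $|x-z|\lesssim2^{-j}$ and $|\xi|\simeq4^j$. So the $m_{j,z,l}$ satisfy, uniformly, the estimates (3) with $\alpha=0$ and $x=z$. They are supported in $4^{j-1}\le|\xi|\le2\cdot4^j$.

*Discarding distributions.* Fix $j,z,l$. Put $\chi_j(\zeta)=\phi(2^{-j}\zeta)$, and $\chi_k(\zeta)=\phi(2^{-k}\zeta)-\phi(2^{1-k}\zeta)$ for $k>j$. Split $m_{j,z,l}$ into the pieces
$$m_{j,z,l}(\xi)\prod_{i=1}^r\chi_{k_i}(A_i(z)\xi),\qquad k_1,\dots,k_r\ge j.$$
Their supports have bounded overlap. On each support, $\rho_i(z,\xi)\simeq2^{k_i}$ and $1/4\le|B_{i,k_i}(z)\xi|\le3$. So the pieces satisfy the same estimates as $m_{j,z,l}$.

For each non-zero piece, apply Lemma 1 at one point of its support. We obtain a set $J$, with $|J|\le\nu-1$, such that for $\kappa=(j,z,(k_i)_{i\in J})$,
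$$|\eta|_{z,\xi}\simeq|L_\kappa\eta|\quad\text{for all }\eta\text{ and all }\xi\text{ in the support of the piece}.\tag{17}$$
Let $m_\kappa$ be the sum of the pieces leading to the same $J$ and $\kappa$. By (17) and bounded overlap, $m_\kappa$ satisfies the conditions of Section 3.4, up to a constant factor. Hence
$$T_a=T_e+C\sum_{l\in\mathbb Z^N}\ \sum_{|J|\le\nu-1}\langle l\rangle^{-2N-2}S_{l,J},\tag{18}$$
where each $S_{l,J}$ is a series whose partial sums are model operators. For Schwartz $f$ these series converge absolutely at every point, since there are only $O(j^r)$ non-zero pieces for given $j,z,l$. By Fatou's lemma, Proposition 8 applies to $S_{l,J}$.

*Summation.* Use Proposition 8 at height $\langle l\rangle^{N+1}$, and sum by means of (5). By homogeneity, we get
$$|\{|T_af|>\lambda\}|\lesssim\int\Phi_{\nu-1}(|f|/\lambda).$$
This implies the first assertion. For $1<p\le3/2$, integration in $\lambda$ gives
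$$\|T_af\|_p^p\lesssim\|f\|_p^p\int_0^\infty\Phi_{\nu-1}(t)\,t^{-p-1}dt\lesssim(p-1)^{-\nu}\|f\|_p^p.$$
Theorem 2 and duality give the bound for $p\ge3$. Interpolation gives the remaining range. ∎

## 4. Sharpness

*Proof of Theorem 4.* Let $\mathcal H$ have multiplier $\prod_{s\le\nu}\operatorname{sgn}\sigma_s$ on $\mathbb R^N$. Let $\mathcal F$ be the space of functions $F$ with $\widehat F\in C_c^\infty(\{\sigma_1\cdots\sigma_\nu\ne0\})$. In the spirit of de Leeuw's restriction theorem, we construct one operator from which $\mathcal H$ can be recovered by affine changes of variable.

*One block.* Fix $F\in\mathcal F$ and $n\ge1$. Let $\{i_1,\dots,i_\nu\}$ be independent, and choose $x_0$ and covectors $\xi_1,\dots,\xi_\nu$ as in (1), with $\varepsilon$ small. Put
$$\tilde A_s=\frac{A_{i_s}(x_0)}{|A_{i_s}(x_0)\xi_s|},\qquad e_s=\tilde A_s\xi_s.$$
Complete the $\xi_s$ to a basis by adding very short vectors, and let $\Xi$ be the matrix with these columns. Then $\tilde A_s\Xi\sigma=\sigma_se_s+O(\varepsilon|\sigma|)$. Define
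$$m(\xi)=\prod_{s=1}^\nu\frac{e_s\cdot\tilde A_s\xi}{|\tilde A_s\xi|}\big[\phi(\tilde A_s\xi/K)-\phi(K\tilde A_s\xi)\big].$$
Since one of the $i_s$ is $0$, the support of $m$ is compact and avoids the origin. If $\varepsilon$ is small and $K$ is large, then $m(\Xi\sigma)$ is as close as we wish to $\prod_s\operatorname{sgn}\sigma_s$ on the support of $\widehat F$.

For large $\Lambda$, let
$$a_n(x,\xi)=\phi(\Lambda^{1/4}(x-x_0))\,m(\xi/\Lambda).$$
Each derivative of $m(\xi/\Lambda)$ in a direction $\eta$ costs $\sum_s|A_{i_s}(x_0)\eta|/|A_{i_s}(x_0)\xi|$, with constants independent of all our choices. On the support of $a_n$ we have
$$|x-x_0|\le2\Lambda^{-1/4},\qquad|\xi|\ge\Lambda/K',\qquad|A_{i_s}(x_0)\xi|\ge|\xi|/K',$$
with $K'$ independent of $\Lambda$. So for large $\Lambda$ that cost is $O(|\eta|_{x,\xi})$, and $\Lambda^{1/4}\le\langle\xi\rangle^{1/2}$. Thus $a_n$ lies in a fixed bounded subset of $S(1)$.

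Put $y=\Lambda\Xi^t(x-x_0)$ and $f_n(x)=F(y)$. If $\Lambda$ is large, then for $|y|\le n$,
$$T_{a_n}f_n(x)=\int m(\Xi\sigma)\widehat F(\sigma)e^{2\pi iy\cdot\sigma}d\sigma.$$
We can therefore arrange that
$$|T_{a_n}f_n(x)-\mathcal HF(y)|\le1/n\qquad(|y|\le n).\tag{19}$$

In the setting of [SY], use instead $a_n(x,\xi)=m(M_{x_0}^{-1}M_x\xi/\Lambda)$. The function $m(M_{x_0}^{-1}\zeta/\Lambda)$ is a Mikhlin multiplier in $\zeta$ times one in $\zeta'$. For large $\Lambda$ it is supported where $|\zeta'|\ge\langle\zeta\rangle^{1/2}$, so it satisfies (4) with orders $(0,0)$, uniformly. We can still arrange (19), because $M_x\to M_{x_0}$ uniformly on $|y|\le n$ as $\Lambda\to\infty$.

*Summing the blocks.* On $\mathbb R$, let $\widehat g=\phi$ and $\widehat{g_l}(\sigma)=\phi(\sigma)-\phi(l\sigma)$. For integers $l\ge2$, put
$$F^l(y)=\prod_{s\le\nu}g_l(y_s)\prod_{s>\nu}g(y_s).$$
Choose a countable set $\mathcal F_0\subset\mathcal F$ that contains every $F^l$ and is dense in every $L^p$, $1<p<\infty$. As $n$ varies, let $F$ run through each element of $\mathcal F_0$ infinitely often.

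Let $\Lambda$ increase so quickly that the $a_n$ are supported in disjoint annuli in $\xi$, the $n$-th of which contains the support of $\widehat{f_n}$. Then $a=\sum a_n$ lies in the required class, and $T_af_n=T_{a_n}f_n$.

Both $L^p$ bounds and the inequality in (ii) are invariant under affine changes of variable. By (19) and Fatou's lemma, they pass from $T_a$ to $\mathcal H$ on $\mathcal F_0$. The Hilbert transform $H$ has norm comparable to $p^2/(p-1)$ on $L^p(\mathbb R)$, so testing $\mathcal H$ on tensor products gives (i).

For (ii), note that $\|F^l\|_1$ and $\|F^l\|_\infty$ are at most a constant $C$. Convexity gives $\int\Psi(|F^l|/\lambda)\le\Psi(C/\lambda)$. As $l\to\infty$, $|\mathcal HF^l|$ converges uniformly to
$$\prod_{s\le\nu}|Hg(y_s)|\prod_{s>\nu}|g(y_s)|.$$
Since $|Hg(t)|\simeq1/|t|$ for large $|t|$, we get $\Psi(C/\lambda)\gtrsim\lambda^{-1}\log^{\nu-1}(1/\lambda)$ for small $\lambda$. ∎

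## 5. Smoothing properties

**Theorem 9.** *Let $1<p\le q<\infty$ and $\gamma=1/p-1/q$, and let $\mu$ be a weight. Then $T_a$ maps $L^p$ to $L^q$ for every $a\in S(\mu)$ if and only if $\mu V^\gamma$ is bounded.*

For one distribution of rank $d$ we have $V\simeq\rho_0^{N-d}\rho_1^d$. The condition on $\mu=\rho_0^m\rho_1^n$ is then
$$m+n+N\gamma\le0,\qquad 2m+n+(2N-d)\gamma\le0.$$
With $d=N-1$, this contains [SY, Theorem 18(i)].

*Proof. Sufficiency.* By Theorem 3 we may assume that $\gamma>0$ and $a\in S(V^{-\gamma})$.

Suppose first that $q<2$, and repeat the decomposition (18). By (17), $V\simeq1/\det L_\kappa$ on each piece. So it suffices to treat finite sums $\sum_v2^{-v\gamma}S_v$, where $S_v$ is a model operator involving only those $\kappa$ with $\det L_\kappa\simeq2^{-v}$.

Let $\|f\|_p=1$. Integrating Proposition 8 and Lemma 6 over all heights gives $\|S_vf\|_p\lesssim1$ and $\|G_J\|_p\lesssim1$. If $t=C2^{v/p}$ with $C$ large, then $|\Omega_t|<|L_\kappa\mathbb B|/2$ for the $\kappa$ in $S_v$, so their sets $Z_\kappa(t)$ are empty. By (15) and (16),
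$$\|S_vf\|_2^2\lesssim\int_{G_J\le t}G_J^2\lesssim2^{v(2/p-1)}.$$
Given $\lambda>0$, the terms with $2^v>\lambda^q$ therefore have total $L^p$ norm $O(\lambda^{-q\gamma})$. The other terms have total $L^2$ norm $O(\lambda^{1-q/2})$. Chebyshev's inequality gives weak type $(p,q)$. As $p$ varies with $\gamma$ fixed, the Marcinkiewicz theorem gives strong type.

Duality now gives the case $p>2$. If $\gamma<1/2$, both cases occur, and interpolation between them gives all the remaining pairs.

If $\gamma\ge1/2$, we use a theorem of Bony and Chemin [BC, Section 6]: for every admissible weight $\mu$ of a Hörmander metric $g$, there are mutually inverse operators with symbols in $S(\mu,g)$ and $S(1/\mu,g)$. With Theorem 2, this writes $T_a$ as a product of two operators with symbols in $S(V^{-\gamma/2})$. The previous case applies to each factor.

*Necessity.* By the closed graph theorem, bounded sets of symbols give uniformly bounded operators. Given $(x_0,\xi_0)$, choose a positive definite $L$ with $|L\eta|=|\eta|_{x_0,\xi_0}$. For a large fixed $C$, the symbols
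$$a(x,\xi)=\mu(x_0,\xi_0)\,\phi\big(C\langle\xi_0\rangle^{1/2}(x-x_0)\big)\,\phi\big(CL(\xi-\xi_0)\big)$$
form a bounded subset of $S(\mu)$, by slow variation.

Let $\widehat f(\xi)=e^{-2\pi ix_0\cdot\xi}\phi(2CL(\xi-\xi_0))$. With $\mu$ and $V$ evaluated at $(x_0,\xi_0)$, we have $\|f\|_p\simeq V^{1-1/p}$. Since $\|L\|\lesssim\langle\xi_0\rangle^{-1/2}$, we also have $|T_af|\gtrsim\mu V$ on $x_0+cL\mathbb B$, a set of measure $\simeq1/V$. Hence $\mu V^\gamma\lesssim1$. ∎

## 6. An application

**Corollary 10.** *Let $\mathcal D_1,\dots,\mathcal D_r$ be arbitrary smooth distributions of codimension one on a compact manifold of dimension at least two. Let $S_i$ belong to the class $\Psi^{0,0}(\mathcal D_i)$ of [SY]. Then $S=S_1\cdots S_r$ satisfies*
$$|\{|Sf|>\lambda\}|\lesssim\int\frac{|f|}\lambda\log\Big(e+\frac{|f|}\lambda\Big),\qquad\|S\|_{L^p\to L^p}\lesssim\Big(\frac{p^2}{p-1}\Big)^2.$$

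*Proof.* The $S_i$ and their adjoints preserve $C^\infty$, and their kernels are smooth off the diagonal. Use a partition of unity and nested cut-offs. Modulo an operator with smooth kernel, $S$ becomes a finite sum of products $T_{a_1}\cdots T_{a_r}$ in coordinate charts. Here $a_i\in S^{0,0}(\mathcal D_i)$, the distributions being extended to $\mathbb R^N$ as in [SY].

By Section 2.1 and Theorem 2, each product has a symbol in $S(1)$ for the family $\mathcal D_1,\dots,\mathcal D_r$. This family has breadth $2$ by Section 1.4(b), so Theorem 3 applies. ∎

Estimating the factors separately would give the exponent $2r$ in place of $2$. By [SY, Section 8], the factors may include Szegő projections for different realizations of the manifold as the boundary of a strongly pseudoconvex domain.
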